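\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}{\mathbb{E}_\lambda}
\newcommand{\duality}[2]{\langle #1 \,|\, #2 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\title[A short proof of uniqueness for the Maxwell IBVP]{A short proof of global
uniqueness for the Maxwell IBVP with $C^1$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Caro and Zhou that boundary
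measurements at one frequency determine a continuously differentiable permeability,
permittivity and conductivity. The proof uses one polarization and Fourier series on
a cube. It needs no augmented Dirac system, no Bourgain-type spaces and no unique
continuation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a frequency $\omega>0$ and a non-empty bounded open set $\Omega\subset\R^3$. An
isotropic medium filling $\Omega$ is given by three bounded real functions: the
permeability $\mu$ and the permittivity $\varepsilon$, both bounded below by positive
constants, and the conductivity $\sigma\geq0$. With
$\gamma=\varepsilon+i\sigma/\omega$, time-harmonic fields in this medium obey
\begin{equation}\label{eq:maxwell}
\nabla\times E=i\omega\mu H,\qquad \nabla\times H=-i\omega\gamma E.
\end{equation}
The boundary measurements form the \textit{Cauchy data set}
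\[
C(\mu,\varepsilon,\sigma;\omega)=\{(\nu\times E,\nu\times H):
E,H\in L^2(\Omega)^3\text{ solve \eqref{eq:maxwell} in }\Omega\},
\]
where the tangential traces are taken in the weak sense recalled in Appendix
\ref{apx}. The inverse boundary value problem (IBVP) asks whether this set determines
the medium. Our purpose is to give a simple proof of the following answer, due to
Caro and Zhou \cite[Theorem 1.1]{CZ}.

\begin{theorem}\label{th:main}\sl
Let $\Omega\subset\R^3$ be a non-empty bounded open set with Lipschitz boundary and
let $\omega>0$. Consider two media with
$\mu_j,\varepsilon_j,\sigma_j\in C^1(\overline\Omega)$, $j\in\{1,2\}$, such that
$\mu_1-\mu_2$, $\varepsilon_1-\varepsilon_2$ and $\sigma_1-\sigma_2$ vanish on
$\partial\Omega$ together with their gradients. If
$C(\mu_1,\varepsilon_1,\sigma_1;\omega)=C(\mu_2,\varepsilon_2,\sigma_2;\omega)$, then
$\mu_1=\mu_2$, $\varepsilon_1=\varepsilon_2$ and $\sigma_1=\sigma_2$.
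\end{theorem}

Here $C^1(\overline\Omega)$ consists of the functions in $C^1(\Omega)$ that extend
continuously to $\overline\Omega$ along with their gradients. In \cite{CZ} the
theorem is written with differential forms; the translation is in Appendix \ref{apx}.

The problem goes back to Somersalo, Isaacson and Cheney \cite{SIC}, and it is the
electromagnetic counterpart of Calder\'on's inverse conductivity problem \cite{C}.
Sylvester and Uhlmann \cite{SU} solved the latter for smooth conductivities by means
of complex geometrical optics (CGO) solutions. Haberman and Tataru \cite{HT} reached
$C^1$ conductivities with Bourgain-type spaces and an averaging argument, and Caro and
Rogers \cite{CR} reached Lipschitz ones. For recent results on the scalar problem at
still lower regularity, see the preprint \cite{CJLT}.

For Maxwell's equations, Colton and P\"aiv\"arinta \cite{CP} treated the scattering
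problem with constant permeability, and Ola, P\"aiv\"arinta and Somersalo \cite{OPS}
proved global uniqueness for $C^3$ coefficients. Ola and Somersalo \cite{OS} then
found a simpler route, which embeds \eqref{eq:maxwell} in an $8\times8$ Dirac system
and factors a matrix Schr\"odinger operator. The proof in \cite{CZ} combines this
route with the estimates of \cite{HT}. It pairs two different families of CGO
solutions, arrives at two coupled nonlinear equations for the coefficients, and ends
with a unique continuation principle for weak potentials. Pichler \cite{P} treats
Lipschitz coefficients by adding the Carleman estimate of \cite{CR} to the same
scheme. We do not address the Lipschitz case here.

Our starting point is also a Schr\"odinger equation: if $(E,H)$ solves
\eqref{eq:maxwell}, then $U=(\gamma^{1/2}E,\mu^{1/2}H)$ solves
\begin{equation}\label{eq:schr}
(-\Delta-\omega^2+Q)U=0
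\end{equation}
with a $6\times6$ weak potential $Q$. This is a block of a system found in
\cite{OS,CZ,P}, and we derive it directly. Three observations then shorten the
argument.

First, the off-diagonal blocks of $Q$ are $\pm2i\nabla\kappa\times{}$, where
$\kappa=\omega\gamma^{1/2}\mu^{1/2}$. If one keeps all six components of the integral
formula, a single polarization gives $\kappa_1=\kappa_2$ outright. This removes the
coupling between the coefficients, and an integration by parts replaces unique
continuation.

Second, we never pass from \eqref{eq:schr} back to \eqref{eq:maxwell}, which is what
the Dirac system is used for. Equation \eqref{eq:schr} shows that CGO solutions of
\eqref{eq:maxwell} are unique, and the Fredholm alternative then shows that they
exist.

Third, our integral formula is linear in the CGO remainders. We can therefore average
the remainders themselves rather than their norms. Their mean over the large parameter
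alone tends to zero in $H^1$. No directions are rotated, so we can work with Fourier
series on one fixed cube, where no localization estimates are needed.

We have not found these observations in earlier work on the problem, but the tools
that implement them are borrowed. The shifted lattice is due to H\"ahner \cite{H}; a
periodic setting for rough potentials also appears in \cite{B}. The idea of averaging,
and the splitting of the potential in Lemma \ref{lem:invert}, come from \cite{HT}.
Gluing solutions across $\partial\Omega$ and invoking uniqueness of CGO solutions is
a device of \cite{SU}, and the final integration by parts is standard for Calder\'on's
problem. The Fredholm argument is modelled on the theory of electromagnetic volume
integral equations (see for instance \cite{CDS}). No result of these papers is used
below. Apart from textbook analysis, we rely only on Whitney's extension theorem.

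Section \ref{sec:auxiliary} derives \eqref{eq:schr} and Section \ref{sec:integral}
proves the integral formula. Section \ref{sec:CGO} is devoted to the CGO solutions,
and Theorem \ref{th:main} is proved in Section \ref{sec:uniqueness}. The appendix
records standard facts on traces and extensions.

\section{An auxiliary second order equation}\label{sec:auxiliary}
Let $B$ be the open unit ball and let $D=(-4,4)^3$. We call $(\gamma,\mu)$
\textit{admissible} if $\gamma-1$ and $\mu-1$ are $C^1$ functions on $\R^3$ with
compact support in $B$, $\re\gamma>0$ and $\mu>0$. For such a pair we set, with the
principal logarithm,
\[
a=\tfrac12\log\gamma,\qquad b=\tfrac12\log\mu,\qquad \kappa=\omega e^{a+b},\qquad
M=\begin{pmatrix}e^aI_3&0\\0&e^bI_3\end{pmatrix}.
\]
A \textit{solution of \eqref{eq:maxwell} in $D$} is a field $X=(E,H)\in L^2(D)^6$
satisfying the equations in the sense of distributions. The dot product and the
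distributional bracket $\duality{\cdot}{\cdot}$ are bilinear.

By a \textit{weak potential} we mean a distribution
$Q=F_0+\sum_{l=1}^3\partial_lF_l$, where $F_0,\dots,F_3$ are continuous matrix
functions with compact support in $B$. It acts on $w\in H^1(B)$ by
\begin{equation}\label{eq:product}
Qw=F_0w+\sum_{l=1}^3\big(\partial_l(F_lw)-F_l\,\partial_lw\big).
\end{equation}
This map is bounded from $H^1(B)$ to $H^{-1}(\R^3)$, and $Qw$ is supported in a fixed
compact subset of $B$. For smooth $w$ it is the usual product. By density, it does not
depend on the choice of the $F_l$, and it commutes with multiplication by smooth
scalar functions. The weak potential of an admissible pair is
\begin{equation}\label{eq:Q}
Q\begin{pmatrix}u\\v\end{pmatrix}=
\begin{pmatrix}
(q(a)+\omega^2-\kappa^2)u-2(\nabla^2a)u-2i\nabla\kappa\times v\\
(q(b)+\omega^2-\kappa^2)v-2(\nabla^2b)v+2i\nabla\kappa\times u
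\end{pmatrix},
\end{equation}
where $q(c)=\Delta c+\nabla c\cdot\nabla c$ and $\nabla^2$ denotes the Hessian.

\begin{proposition}\label{prop:schr}\sl
Let $(\gamma,\mu)$ be admissible and let $X$ solve \eqref{eq:maxwell} in $D$. Then
$U=MX$ belongs to $H^1_{\mathrm{loc}}(D)^6$ and solves \eqref{eq:schr} in $D$.
\end{proposition}

\begin{proof}
Write $U=(u,v)$. Equations \eqref{eq:maxwell} and their consequences
$\nabla\cdot(\gamma E)=\nabla\cdot(\mu H)=0$ become
\begin{equation}\label{eq:first}
\begin{aligned}
\nabla\times u&=\nabla a\times u+i\kappa v,&\qquad\nabla\cdot u&=-\nabla a\cdot u,\\
\nabla\times v&=\nabla b\times v-i\kappa u,&\nabla\cdot v&=-\nabla b\cdot v.
\end{aligned}
\end{equation}
Thus, for $\chi\in C_0^\infty(D)$, the fields $\chi u$ and $\chi v$ have curl and
divergence in $L^2(\R^3)$. They lie in $H^1$ by Plancherel's theorem.

For smooth $a$ and $u$, the product rules for the curl of a cross product and the
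gradient of a dot product add up to
\[
\nabla\times(\nabla a\times u)+\nabla(\nabla a\cdot u)
=2(\nabla^2a)u-(\Delta a)u+(\nabla\cdot u)\nabla a+\nabla a\times(\nabla\times u).
\]
By \eqref{eq:product}, both sides converge as distributions when $a$ converges in
$C^1$ and $u$ in $H^1_{\mathrm{loc}}$. So the identity holds for our $a$ and $u$ by
mollification. Moreover, \eqref{eq:first} gives
\begin{align*}
(\nabla\cdot u)\nabla a+\nabla a\times(\nabla\times u)
&=-(\nabla a\cdot\nabla a)u+i\kappa\nabla a\times v,\\
i\nabla\times(\kappa v)&=i\nabla\kappa\times v+i\kappa\nabla b\times v+\kappa^2u.
\end{align*}
Since $\kappa\nabla(a+b)=\nabla\kappa$, these three identities yield
\begin{align*}
-\Delta u&=\nabla\times(\nabla\times u)-\nabla(\nabla\cdot u)
=\nabla\times(\nabla a\times u)+\nabla(\nabla a\cdot u)+i\nabla\times(\kappa v)\\
&=2(\nabla^2a)u-q(a)u+\kappa^2u+2i\nabla\kappa\times v.
\end{align*}
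This is the first row of \eqref{eq:schr}. The second follows because \eqref{eq:first}
is invariant under $(u,v,a,b,\kappa)\mapsto(v,u,b,a,-\kappa)$.
\end{proof}

\section{A linear integral formula}\label{sec:integral}
Consider two media as in Theorem \ref{th:main}, with equal Cauchy data sets. Applying
Lemma \ref{lem:extension} to $\log\mu_j$, $\log\varepsilon_j$ and $\sigma_j$, we
extend $\gamma_j$ and $\mu_j$ to $C^1$ functions on $\R^3$, equal to $1$ outside a
compact set, with $\re\gamma_j>0$, $\mu_j>0$ and
\begin{equation}\label{eq:outside}
\gamma_1=\gamma_2,\qquad\mu_1=\mu_2\qquad\text{in }\R^3\setminus\Omega.
\end{equation}
A dilation of $\R^3$ only changes the value of $\omega$ in \eqref{eq:maxwell}. We may
therefore assume that $\overline\Omega\subset B$ and that both pairs
$(\gamma_j,\mu_j)$ are admissible. The corresponding objects of Section
\ref{sec:auxiliary} carry the index $j$.

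\begin{proposition}\label{prop:integral}\sl
Let $X_1$ solve \eqref{eq:maxwell} in $D$ for the first medium. Then there is a
solution $X_2$ in $D$ for the second medium with $X_2=X_1$ in $D\setminus\Omega$. For
every scalar $\varphi\in C^\infty(\R^3)$, the fields $U_j=M_jX_j$ satisfy the identity
in $\C^6$
\begin{equation}\label{eq:integral}
\duality{Q_1U_1-Q_2U_2}{\varphi}=\int_\Omega(U_1-U_2)\,(\Delta+\omega^2)\varphi\,\dd x.
\end{equation}
\end{proposition}

\begin{proof}
In $\Omega$, let $X_2$ be a solution for the second medium with the same Cauchy data
as $X_1|_\Omega$. In $D\setminus\Omega$, set $X_2=X_1$. The tangential traces of
$(X_2-X_1)|_\Omega$ vanish, so by \eqref{eq:trace} taking its curls commutes with
extension by zero. Hence the curls of $E_2$ and $H_2$ lie in $L^2(D)$, and outside
$\Omega$ they equal those of $E_1$ and $H_1$. By \eqref{eq:outside}, $X_2$ is a
solution in all of $D$, and $U_1-U_2$ vanishes outside $\Omega$. Proposition
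\ref{prop:schr} now gives $Q_1U_1-Q_2U_2=(\Delta+\omega^2)(U_1-U_2)$. Both sides have
compact support in $B$, so we may test against $\varphi$.
\end{proof}

\section{The construction of periodic CGO solutions}\label{sec:CGO}
In this section $(\gamma,\mu)$ is a fixed admissible pair and $\tau\geq1$ is a
parameter. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\omega$,
$\gamma$ and $\mu$. Set $e_3=(0,0,1)$ and
\[
\theta=(1,i,0),\qquad\zeta=\big(\tau,i\sqrt{\tau^2+\omega^2},0\big),\qquad
A_\tau=\tau^{-1}(\omega e_3,-i\zeta\times e_3)\in\C^6.
\]
Since $\zeta\cdot\zeta=-\omega^2$ and $\zeta\cdot e_3=0$, the field
$e^{\zeta\cdot x}A_\tau$ solves \eqref{eq:maxwell} with $\gamma=\mu=1$. Since
$\theta\times e_3=i\theta$,
\begin{equation}\label{eq:limit}
\zeta=\tau\theta+O(\tau^{-1}),\qquad A_\tau=A_\infty+O(\tau^{-1}),\qquad
\text{where }A_\infty=(0,\theta).
\end{equation}

Let $\Gamma=\Z^3+(\frac12,0,0)$, so that $|n_1|\geq\frac12$ for all $n\in\Gamma$. Let
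$H^s_\Gamma$ be the space of $\C^6$-valued distributions
$w=\sum_{n\in\Gamma}\widehat w(n)e^{in\cdot x}$ with
\[
\|w\|_{H^s_\Gamma}^2=\sum_{n\in\Gamma}|n|^{2s}|\widehat w(n)|^2<\infty.
\]
They are $2\pi$-antiperiodic in $x_1$ and $2\pi$-periodic in $x_2$ and $x_3$. The
space $L^2_\Gamma=H^0_\Gamma$, whose norm we write $\|\cdot\|$, is the $L^2$ space of
the cube $(-\pi,\pi)^3$ with normalized measure. A distribution compactly supported in
$B$ will be identified with its extension having these periodicities. This does not
alter it in $D$, because no other translate of $B$ by $2\pi\Z^3$ meets $D$. The
translates of $D$ cover $\R^3$, so equations and local regularity for elements of
$H^s_\Gamma$ can be checked in $D$.

A \textit{CGO solution with amplitude $A\in\C^6$} is a solution $X$ of
\eqref{eq:maxwell} in $D$ such that
\[
MX=e^{\zeta\cdot x}(A+R)\qquad\text{for some }R\in L^2_\Gamma.
\]
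As $M-I$ is supported in $B$, it is equivalent to ask that $X=e^{\zeta\cdot x}(A+Y)$
for some $Y\in L^2_\Gamma$. By Proposition \ref{prop:schr}, the \textit{remainder} $R$
belongs to $H^1_\Gamma$ and
\begin{equation}\label{eq:R}
LR=-QA,\qquad\text{where }L=-\Delta-2\zeta\cdot\nabla+Q.
\end{equation}

\subsection{Uniqueness and existence}
We split $L=(-\Delta-2\tau\theta\cdot\nabla)+S$, where
$S=Q-2(\zeta-\tau\theta)\cdot\nabla$. The first part has the symbol
\[
p(n)=|n|^2+2\tau n_2-2i\tau n_1,\qquad\text{and }|p|\geq\tau\text{ on }\Gamma.
\]
Let $G$ be its inverse, the Fourier multiplier with symbol $1/p$. On $H^{\pm1}_\Gamma$
we use the equivalent, $\tau$-dependent norms
\[
\|w\|_\pm^2=\sum_{n\in\Gamma}m(n)^{\pm1}|\widehat w(n)|^2,\qquad
m(n)=\tau+|n|^2/\tau.
\]
According to whether $|n|\leq4\tau$ or $|n|>4\tau$, we have
\begin{equation}\label{eq:cases}
m\leq17\tau\qquad\text{or}\qquad m\leq2|n|^2\leq4|p|.
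\end{equation}

\begin{lemma}\label{lem:invert}\sl
There is a function $\eta(\tau)$, tending to zero as $\tau\to\infty$, such that
\[
\|Gf\|_+\leq17\|f\|_-,\qquad\|Sw\|_-\leq\eta(\tau)\|w\|_+.
\]
In particular, $L:H^1_\Gamma\to H^{-1}_\Gamma$ is invertible for large $\tau$.
\end{lemma}

\begin{proof}
Both cases of \eqref{eq:cases} give $m\leq17|p|$, which is the first bound. Directly
from the definition of $m$,
\begin{equation}\label{eq:norms}
\begin{aligned}
\|w\|&\leq\tau^{-1/2}\|w\|_+,&\qquad\|\partial_lw\|&\leq\tau^{1/2}\|w\|_+,\\
\|f\|_-&\leq\tau^{-1/2}\|f\|,&\|\partial_lf\|_-&\leq\tau^{1/2}\|f\|.
\end{aligned}
\end{equation}
Hence $\|(\zeta-\tau\theta)\cdot\nabla w\|_-\lesssim\tau^{-1}\|w\|_+$ and, by
\eqref{eq:product},
\[
\|Qw\|_-\leq\Big(\tau^{-1}\|F_0\|_{L^\infty}
+2\sum_{l=1}^3\|F_l\|_{L^\infty}\Big)\|w\|_+.
\]
For matrices $\Phi_l$ with entries in $C_0^\infty(B)$, the potential $Q$ is unchanged
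if we replace $F_l$ by $F_l-\Phi_l$ for $l\in\{1,2,3\}$ and $F_0$ by
$F_0+\sum_l\partial_l\Phi_l$. Since the $F_l$ are continuous, this makes the sum in
the last display as small as we wish, independently of $\tau$. The second bound
follows. Finally, $L=G^{-1}(I+GS)$ is invertible once $17\eta(\tau)<1$.
\end{proof}

\begin{lemma}\label{lem:exist}\sl
For large $\tau$ there is exactly one CGO solution with amplitude $A_\tau$.
\end{lemma}

\begin{proof}
Fix $\tau$ such that $L$ is invertible. By \eqref{eq:R}, the only CGO solution with
amplitude $0$ is $X=0$. This proves uniqueness.

For existence, put
\[
P(E,H)=(i\nabla\times H,-i\nabla\times E),\qquad
N(E,H)=\big(\nabla(\nabla\cdot E),\nabla(\nabla\cdot H)\big).
\]
Then \eqref{eq:maxwell} reads $(P-\omega)X=\omega(M^2-I)X$. From $PN=0$ and
$P^2=N-\Delta$ we get
\[
(P-\omega)(N+\omega P+\omega^2)=\omega(-\Delta-\omega^2).
\]
Let $P_\zeta$ and $N_\zeta$ be obtained by replacing $\nabla$ with $\nabla+\zeta$. The
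symbol $|n|^2-2i\zeta\cdot n$ has imaginary part $-2\tau n_1\neq0$ on $\Gamma$, so we
can define the Fourier multiplier
\[
T=(N_\zeta+\omega P_\zeta+\omega^2)(-\Delta-2\zeta\cdot\nabla)^{-1},
\]
and $(P_\zeta-\omega)T=\omega I$. Let $A$ be $0$ or $A_\tau$, so that
$(P_\zeta-\omega)A=0$. If $Y\in L^2_\Gamma$ solves
\begin{equation}\label{eq:LS}
Y-T(M^2-I)Y=T(M^2-I)A,
\end{equation}
then applying $P_\zeta-\omega$ shows that $e^{\zeta\cdot x}(A+Y)$ is a CGO solution
with amplitude $A$. The case $A=0$ shows that $I-T(M^2-I)$ is injective on
$L^2_\Gamma$.

Let $\Pi$ be the orthogonal projection in $L^2_\Gamma$ that acts on each of the two
vector components with the symbol $nn^t/|n|^2$. The symbol of $T+\Pi$ tends to zero as
$|n|\to\infty$, so $T+\Pi$ is compact on $L^2_\Gamma$. Thus $I-T(M^2-I)$ is a compact
perturbation of
\[
I+\Pi(M^2-I)=(I-\Pi)+\Pi M^2.
\]
This operator is block triangular with respect to $\ker\Pi\oplus\ran\Pi$, with
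diagonal blocks $I$ and $\Pi M^2\Pi$. The second block is invertible on $\ran\Pi$ by
the Lax--Milgram lemma, because $\re\gamma$ and $\mu$ have positive lower bounds.
Therefore $I-T(M^2-I)$ is Fredholm of index zero. Being injective, it is onto, and
\eqref{eq:LS} can be solved for $A=A_\tau$.
\end{proof}

\subsection{The mean of the remainder}
For $\lambda\geq1$ and a quantity $h$ depending on $\tau$, set
\[
\av h=\int_1^2h(\lambda t)\,\psi(t)\,\dd t,\qquad\psi(t)=6(t-1)(2-t).
\]
The weight $\psi$ is a probability density on $[1,2]$ that vanishes at both ends. The
next lemma says that, in the mean, $G$ gains two derivatives uniformly in $\lambda$.

\begin{lemma}\label{lem:mean}\sl
For all $n\in\Gamma$ and $\lambda\geq1$,
\[
\big|\av(1/p(n))\big|\lesssim|n|^{-2},\qquad
\av\big(m(n)/|p(n)|^2\big)\lesssim|n|^{-2}.
\]
\end{lemma}

\begin{proof}
At $\tau=\lambda t$ we have $p=|n|^2(1-t/z)$, where $z=|n|^2/(2\lambda(in_1-n_2))$ is
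not real. An integration by parts gives
\[
|n|^2\,\av(1/p)=\int_1^2\frac{z}{z-t}\,\psi(t)\,\dd t
=z\int_1^2\psi'(t)\log(z-t)\,\dd t.
\]
If $|z|\geq4$, the middle expression has modulus at most $2$. If $|z|<4$, the last one
is bounded by an absolute constant, since
$|\log(z-t)|\leq\pi+\log6+\big|\log|t-\re z|\big|$. This proves the first bound.

Next, $\im(1/p)=2\tau n_1/|p|^2$ and $|2n_1|\geq1$, so
\[
\av(\tau/|p|^2)=\frac{\im\av(1/p)}{2n_1}\lesssim|n|^{-2}.
\]
The second bound follows, as $m/|p|^2\leq17\tau/|p|^2+8|n|^{-2}$ by \eqref{eq:cases}.
\end{proof}

We can now state everything that will be needed about CGO solutions.

\begin{theorem}\label{th:CGO}\sl
For large $\tau$, let $R$ be the remainder of the unique CGO solution with amplitude
$A_\tau$. Then $R\in H^1_\Gamma$ depends continuously on $\tau$, and
\[
\|\av R\|_{H^1_\Gamma}\longrightarrow0\qquad\text{as }\lambda\to\infty.
\]
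\end{theorem}

\begin{proof}
The operators $G^{-1},S,L:H^1_\Gamma\to H^{-1}_\Gamma$ are norm continuous in $\tau$.
Hence so are $G$ and $L^{-1}$, and $R=-L^{-1}QA_\tau$ is continuous. Rewrite
\eqref{eq:R} as
\[
R=-Gf-Gg,\qquad f=QA_\infty,\qquad g=Q(A_\tau-A_\infty)+SR.
\]
Since $f\in H^{-1}_\Gamma$ does not depend on $\tau$,
\[
\|\av Gf\|_{H^1_\Gamma}^2=\sum_{n\in\Gamma}|n|^2\,|\av(1/p)|^2\,|\widehat f(n)|^2.
\]
Each term tends to zero because $|p|\geq\lambda$. By Lemma \ref{lem:mean}, the terms
are dominated by a multiple of the summable sequence $|n|^{-2}|\widehat f(n)|^2$.
Thus $\av Gf\to0$ in $H^1_\Gamma$.

For a constant vector $A$, \eqref{eq:product} and \eqref{eq:norms} give
$\|QA\|_-\lesssim\tau^{1/2}|A|$. So, by \eqref{eq:limit} and Lemma \ref{lem:invert},
\[
\|g\|_-\leq O(\tau^{-1/2})+\eta(\tau)\|Gf\|_++17\eta(\tau)\|g\|_-.
\]
For large $\tau$ the last term is absorbed on the left. By Lemma \ref{lem:mean},
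\[
\av\|Gf\|_+^2=\sum_{n\in\Gamma}\av(m/|p|^2)\,|\widehat f(n)|^2
\lesssim\|f\|_{H^{-1}_\Gamma}^2.
\]
As $\eta(\tau)\to0$, it follows that $\av\|g\|_-^2\to0$. Finally, the Cauchy--Schwarz
inequality for $\av$ and Lemma \ref{lem:mean} give
\[
\|\av Gg\|_{H^1_\Gamma}^2
\leq\sum_{n\in\Gamma}|n|^2\,\av\big(m/|p|^2\big)\,\av\big(|\widehat g(n)|^2/m\big)
\lesssim\av\|g\|_-^2\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of uniqueness}\label{sec:uniqueness}
We return to the two media of Section \ref{sec:integral}, and write
$\mathcal Fh(\xi)=\duality{h}{e^{-i\xi\cdot x}}$ for the Fourier transform of a
compactly supported distribution. Fix $\xi\in\R^3\setminus\{0\}$. Rotations preserve
$B$ and the form of \eqref{eq:maxwell}, so we may choose positively oriented
orthonormal coordinates in which $\xi=|\xi|e_3$. Then
$\zeta\cdot\xi=\theta\cdot\xi=0$.

For large $\tau$, let $X_1$ be the CGO solution with amplitude $A_\tau$ for the first
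medium, and let $X_2$ be given by Proposition \ref{prop:integral}. Since $X_2-X_1$ is
supported in $\overline\Omega\subset B$, the field $X_2$ is the CGO solution with
amplitude $A_\tau$ for the second medium. Thus $U_j=e^{\zeta\cdot x}(A_\tau+R_j)$, and
Theorem \ref{th:CGO} applies to both $R_1$ and $R_2$.

Take $\varphi=e^{-(\zeta+i\xi)\cdot x}$ in \eqref{eq:integral}. As
$(\Delta+\omega^2)\varphi=-|\xi|^2\varphi$, we get
\[
\mathcal F\big[(Q_1-Q_2)A_\tau\big](\xi)
=\mathcal F\big[Q_2R_2-Q_1R_1\big](\xi)
+|\xi|^2\int_\Omega(R_2-R_1)e^{-i\xi\cdot x}\,\dd x.
\]
The right-hand side is the value at $(R_1,R_2)$ of a bounded linear map
$H^1_\Gamma\times H^1_\Gamma\to\C^6$ that does not depend on $\tau$. Apply $\av$ and
let $\lambda\to\infty$. Theorem \ref{th:CGO} and \eqref{eq:limit} give
\[
\mathcal F\big[(Q_1-Q_2)A_\infty\big](\xi)=0.
\]
Now insert $A_\infty=(0,\theta)$ in \eqref{eq:Q}. The Hessian term contributes a
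multiple of $(\xi\cdot\theta)\xi=0$, so the two rows read
\[
2\,\mathcal F[\kappa_1-\kappa_2](\xi)\;\xi\times\theta=0,\qquad
\mathcal F\big[q(b_1)-q(b_2)-\kappa_1^2+\kappa_2^2\big](\xi)\;\theta=0.
\]
Since $\xi\times\theta=-i|\xi|\theta\neq0$, both scalar Fourier transforms vanish at
$\xi$. This conclusion does not depend on the coordinates, and $\xi\neq0$ was
arbitrary. The transforms are continuous, so
\[
\kappa_1=\kappa_2,\qquad q(b_1)=q(b_2).
\]
The second identity says that the real, compactly supported $C^1$ function
$\beta=b_1-b_2$ is a weak solution of
$\Delta\beta+\nabla(b_1+b_2)\cdot\nabla\beta=0$. Testing against $e^{b_1+b_2}\beta$
gives
\[
\int_{\R^3}e^{b_1+b_2}|\nabla\beta|^2\,\dd x=0.
\]
Hence $\beta=0$, that is, $\mu_1=\mu_2$. Since $\kappa_j^2=\omega^2\gamma_j\mu_j$, the
first identity now gives $\gamma_1=\gamma_2$. Taking real and imaginary parts,
$\varepsilon_1=\varepsilon_2$ and $\sigma_1=\sigma_2$. This proves Theorem
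\ref{th:main}.\qed

\appendix
\section{Traces and extensions}\label{apx}
\subsection{Traces}
If $F$ and $\nabla\times F$ belong to $L^2(\Omega)^3$, the tangential trace of $F$ is
the functional
\begin{equation}\label{eq:trace}
\duality{\nu\times F}{\phi}=\int_\Omega\big((\nabla\times F)\cdot\phi
-F\cdot(\nabla\times\phi)\big)\,\dd x,\qquad\phi\in H^1(\Omega)^3.
\end{equation}
In \cite{CZ} the fields are the forms $u^1=\sum_lE_l\,dx^l$ and
$u^2=\ast\sum_lH_l\,dx^l$. When $1$-forms and $2$-forms are identified with vector
fields in this way, $du^1$ and $\delta u^2$ become $\nabla\times E$ and
$\nabla\times H$. The traces $d\mathrm{tr}\,u^1$ and $\delta\mathrm{tr}\,u^2$ defined
there become the functionals $\nu\times E$ and $\nu\times H$ of \eqref{eq:trace}. So
the two definitions of the Cauchy data set agree.

\subsection{Extensions}
We use the $C^1$ case of Whitney's theorem \cite{W}. It states that if
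$K\subset\R^3$ is compact, $f:K\to\R$ and $V:K\to\R^3$ are continuous, and
\begin{equation}\label{eq:whitney}
f(y)-f(x)-V(x)\cdot(y-x)=o(|x-y|)
\end{equation}
uniformly for $x,y\in K$ as $|x-y|\to0$, then $f$ has an extension in $C^1(\R^3)$
whose gradient on $K$ is $V$.

\begin{lemma}\label{lem:extension}\sl
Let $\Omega$ be a bounded open set with Lipschitz boundary, and let
$f_1,f_2\in C^1(\overline\Omega)$ be real functions with $f_1=f_2$ and
$\nabla f_1=\nabla f_2$ on $\partial\Omega$. Then they have real, compactly supported
$C^1$ extensions to $\R^3$ that agree outside $\Omega$.
\end{lemma}

\begin{proof}
Since the boundary is Lipschitz, nearby points $x,y\in\overline\Omega$ are joined by a
path that lies in $\Omega$ apart from its endpoints and whose length is at most a fixed
multiple of $|x-y|$. Integrating the uniformly continuous field $V=\nabla f_1$ along it
gives \eqref{eq:whitney} for $f_1$. Extend $f_1$ by Whitney's theorem, and multiply by
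a cutoff equal to $1$ near $\overline\Omega$.

Let $h=f_2-f_1$ in $\Omega$ and $h=0$ elsewhere. For $x\in\partial\Omega$ and
$y\in\Omega$, integrate $\nabla h$ along the segment from $y$ towards $x$, up to its
first point on $\partial\Omega$. This gives $h(y)=o(|y-x|)$, so $h$ is differentiable
at $x$ with zero gradient. Hence $h\in C^1(\R^3)$, and $f_1+h$ is the required
extension of $f_2$.
\end{proof}

\end{document}
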